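\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\cO}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\out}{|output|}
\newcommand{\Dec}{\textsc{Exists}}
\newcommand{\R}{\textsc{Report}}
\newcommand{\RD}{\textsc{ReportDistinct}}
\newcommand{\C}{\textsc{Count}}
\newcommand{\CD}{\textsc{CountDistinct}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\probbox}[1]{\par\vspace{2mm}\noindent\fbox{\begin{minipage}{0.96\textwidth}#1\end{minipage}}\par\vspace{2mm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

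\begin{document}

\title{Fully Dynamic Internal Dictionary Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give data structures for dictionary matching in which both the text $T$, of length at most $n$, and the dictionary $\D$ change. The text undergoes insertions, deletions and substitutions of letters. Any fragment of the current text can be added to $\D$, and any pattern can be removed. The queries report or count the occurrences of patterns, or the distinct patterns that occur, in a fragment $T[i\dd j]$. Earlier solutions for these queries require a fixed text.

For queries on the whole text, we achieve polylogarithmic time per update and per query, apart from the time to write the output. For arbitrary fragments and every $m\le n$, we achieve query time $\Ot(m+\out)$ with update time $\Ot(n/m)$. This is the trade-off that was known, and is conditionally optimal, for a fixed text.

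For all queries except counting distinct patterns, an edit of the text costs only polylogarithmic time. We show that this exception is needed: under the Online Matrix-Vector Multiplication conjecture, our trade-off for counting distinct patterns is optimal, up to subpolynomial factors, even if the dictionary never changes. All algorithms are deterministic, and their time bounds are amortized.
\end{abstract}

\section{Introduction}

Dictionary matching asks for the occurrences of a set $\D$ of patterns in a text $T$. Aho and Corasick~\cite{AC} solved the static problem in linear time, and two dynamic versions have been studied since the 1990s. In the first, patterns are inserted and deleted, but every text is scanned from scratch~\cite{AFGGP,AFILS,SV}. In the second, the text is edited, and one either searches for a pattern supplied with the query~\cite{ABR,GKKLS} or tracks a single fixed pattern~\cite{ALLS}. Neither line of work maintains the answer for a whole dictionary while the text changes.

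Charalampopoulos, Kociumaka, Mohamed, Radoszewski, Rytter and Wale\'n~\cite{IDM} introduced \emph{Internal Dictionary Matching}, where the patterns are given as fragments of $T$ and each query concerns a fragment of $T$. They answered four kinds of queries in $\Ot(1+\out)$ time\footnote{Throughout, $\Ot(\cdot)$ hides factors polylogarithmic in $n$.} after near-linear preprocessing, and asked about a fifth, which counts distinct patterns. It was first answered approximately~\cite{CPM} and then exactly, by Chen, Dai, Mang, Shi and Xu~\cite{BASS}. For a changing dictionary, all five queries can be answered in $\Ot(m+\out)$ time with $\Ot(n/m)$ time per update~\cite{IDM,BASS}. The product of the two bounds is essentially optimal under the Online Matrix-Vector Multiplication (OMv) conjecture~\cite{IDM}.

All these structures are built for one fixed text. We remove this restriction and study the following problem.

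\probbox{\textsc{Fully Dynamic Internal Dictionary Matching}\\
\textbf{Input:} A text $T$, whose length never exceeds $n$, and a set $\D$ of non-empty patterns.\\
\textbf{Updates:}\\
\emph{Edit:} insert, delete or substitute a letter of $T$.\\
\emph{Dictionary update:} add the string currently spelled by $T[a\dd b]$ to $\D$, or remove a pattern from $\D$.\\
\textbf{Queries}, each about the fragment $F=T[i\dd j]$:\\
$\Dec(i,j)$: Does any pattern occur in $F$?\\
$\R(i,j)$, $\C(i,j)$: List, or count, the occurrences of patterns in $F$.\\
$\RD(i,j)$, $\CD(i,j)$: List, or count, the patterns that occur in $F$.}

Later edits do not alter a pattern, so it need not remain a substring of $T$. In particular, an arbitrary string can be added to $\D$ by typing it at the end of $T$, adding that fragment, and erasing it.

\begin{example}
Let $T=abaababb$ and $\D=\{aba,bab,bb\}$. Then $\C(1,7)=3$ and $\RD(1,7)=\{aba,bab\}$. After we substitute $b$ for $T[6]$, the text is $abaabbbb$. We still have $\C(1,7)=3$, but now $\RD(1,7)=\{aba,bb\}$.
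\end{example}

Rebuilding a static structure costs $\Ot(n+|\D|)$ time per edit. For the queries on distinct patterns we know of no sublinear bound in the literature, even when $\D$ is fixed and only the whole text is queried. Tracking the affected patterns one by one is too slow: the middle letter of $a^tcb^t$ decides whether each of the $t^2$ patterns $a^xcb^y$ occurs.

\paragraph{Our results.}
Table~\ref{tab} lists our bounds. For queries on the whole text, every operation takes polylogarithmic time per unit of output (Theorem~\ref{thm:whole}). This holds even if fragments of $T$ can be moved by cut and paste. Thus the known hardness of a changing dictionary comes from the freedom to choose the queried fragment.

For arbitrary fragments, we attain the whole trade-off known for a fixed text, for all five queries (Theorems~\ref{thm:four} and~\ref{thm:cd}). For four of them, edits take polylogarithmic time at every point of the trade-off. With a fixed dictionary and $m=1$, these four queries are therefore as fast in an edited text as in a static one, up to polylogarithmic factors.

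The fifth query is different. Under the OMv conjecture, the product of the edit time and the $\CD$ time cannot be $\cO(n^{1-\epsilon})$, even for a fixed dictionary (Theorem~\ref{thm:lb}). Together with the lower bound of~\cite{IDM}, this matches each polynomial trade-off in the table.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
Query & Edit & Dictionary update & Query time\\\hline
All five, on the whole text & $\Ot(1)$ & $\Ot(1)$ & $\Ot(1+\out)$\\
$\Dec$, $\R$, $\RD$, $\C$ & $\Ot(1)$ & $\Ot(n/m)$ & $\Ot(m+\out)$\\
$\CD$ & $\Ot(n/m)$ & $\Ot(n/m)$ & $\Ot(m)$\\\hline
\end{tabular}
\caption{Amortized bounds, for any parameter $m\in[1\dd n]$.}\label{tab}
\end{table}

\paragraph{Our techniques and a roadmap.}
In Section~\ref{sec:split} we give every pattern a single split into a left and a right part. We also represent a stretch of text, of length comparable to the pattern, by polylogarithmically many pairs of left and right contexts. The pattern occurs there exactly when its two parts are prefixes of one such pair. Pairs of contexts were used for counting occurrences in~\cite{IDM}, with logarithmically many splits per pattern, and for the dynamic longest common substring problem in~\cite{CGP}. The parsing and the treatment of periodic patterns follow known lines~\cite{MSU,KRRW,SSS,DSA}.

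Section~\ref{sec:aux} contains our main tool. It counts the patterns matched by \emph{at least one} pair from a changing set of pairs. The tool stores no patterns and sees the dictionary only through a counting procedure. Many instances can therefore share one dictionary, and an instance can be run on a sub-dictionary that is determined only at query time. Internally it combines interval trees~\cite{Ede} with the staircase technique of Overmars and van Leeuwen~\cite{OvL}.

Sections~\ref{sec:whole} and~\ref{sec:four} apply the tool to the whole text and to fragments. In Section~\ref{sec:cd} we handle $\CD$ by two different methods, for patterns longer and shorter than $\sqrt{n/m}$. They build on two ideas from coloured range counting: storing answers for pairs of block boundaries (see~\cite{KRSV}), and linking consecutive occurrences of a colour~\cite{GJS}. The same section contains the lower bound.

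\section{Preliminaries}

We write $\overline U$ for the reverse of a string $U$, and $U\preceq V$ if $U$ is a prefix of $V$. The length of the longest common prefix of $U$ and $V$ is $\lcp(U,V)$. The number of occurrences of $P$ in $W$ is $\occ(P,W)$. A \emph{cut} of $T$ is an integer $c\in[0\dd |T|]$, viewed as the place between $T[c]$ and $T[c+1]$. The letters \emph{within distance $\alpha$} of $c$ are $T[c-\alpha+1\dd c+\alpha]$, where positions outside $T$ hold a special blank.

We work in the word RAM with $\Theta(\log n)$-bit words. A letter fits in a word, and the total number of operations is $n^{\cO(1)}$. Time bounds are amortized over a sequence of operations that starts from an empty text and an empty dictionary. We use two known data structures.

\begin{theorem}[\cite{MSU,DSA}]\label{thm:strings}
A growing collection of strings of length at most $n$ can be maintained deterministically so that each of the following takes $\Ot(1)$ time: adding a one-letter string, adding the concatenation of two stored strings, adding a fragment of a stored string, reading a letter, and computing $\lcp$ of two fragments of stored strings.
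\end{theorem}

We keep all versions of $T$ and $\overline T$ in this collection. A fragment of any version, read in either direction, then occupies $\cO(1)$ words. Two such fragments can be compared lexicographically in $\Ot(1)$ time.

\begin{theorem}[Dynamic range trees~\cite{WL,Ove}]\label{thm:range}
Consider weighted points in a constant dimension, whose coordinates come from ordered sets with $\Ot(1)$-time comparisons. One can insert and delete points in $\Ot(1)$ time, compute the total weight in a box in $\Ot(1)$ time, and list the points in a box in $\Ot(1)$ time each.
\end{theorem}

We also use \emph{partial rebuilding}~\cite{Ove}. It keeps a search tree at height $\cO(\log n)$ by rebuilding subtrees from scratch, and the rebuilt subtrees have amortized size $\cO(\log n)$ per update. Deleted items are only marked, and the whole tree is rebuilt when half of its items are marked.

The \emph{pair} of a cut $c$ of a string $W$ is $(\overline{W[1\dd c]},\,W[c+1\dd |W|])$. A pair $(L,R)$ \emph{covers} a pair $(L',R')$ if $L'\preceq L$ and $R'\preceq R$. Let $\#$ be a symbol larger than all letters. Then $L'\preceq L$ is equivalent to $L'\le L<L'\#$. Covering is thus a box condition, both on the point $(L,R)$ and on the point $(L',L'\#,R',R'\#)$.

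\section{Splitting the patterns}\label{sec:split}

\subsection{A locally consistent parsing}

We use a variant of the deterministic parsing of~\cite{MSU}, with length thresholds as in~\cite{KRRW,DSA} and one step of the colour reduction of Cole and Vishkin~\cite{CV}. We include the analysis because we need its exact properties.

The text starts as a sequence of one-letter \emph{phrases}, which are merged in $2\lceil\log n\rceil$ rounds. Let $B_h$ be the set of cuts that delimit the phrases after round $h$. Every phrase has a \emph{name}. A one-letter phrase is named by its letter. A phrase formed in round $h$ is named by $h$ together with the run-length encoded sequence of the names of its parts.

Names are replaced by distinct $w$-bit integers, where $w=\cO(\log n)$. The integers are handed out at first use and never changed. We may thus regard the numbering as fixed in advance, which makes the parsing a function of the string alone.

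In rounds $2k-1$ and $2k$, a phrase is \emph{short} if its length is at most $2^k$.
\begin{itemize}
\item In round $2k-1$, every maximal sequence of at least two consecutive short phrases with the same name is merged. The result $X^e$ is a \emph{power} with \emph{root} $X$. After this round, adjacent short phrases have different names.
\item In round $2k$, a cut between two short phrases is \emph{inner}. Its \emph{colour} is $2r+\beta$, where $r\in[0\dd w-1]$ is the lowest bit position at which the two names differ and $\beta$ is that bit of the left name. Consecutive inner cuts have different colours. An inner cut is removed unless both neighbouring cuts are inner and have larger colours.
\end{itemize}

\begin{lemma}\label{lem:parse}
The parsing has the following properties.
\begin{enumerate}[label=(\alph*)]
\item After round $2k$, any two consecutive phrases have total length greater than $2^k$.
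\item After round $2k$, every phrase has length at most $4w2^k$ or is a power whose root has length at most $2^k$.
\item For $h\le 2k$, whether a cut belongs to $B_h$ depends only on the letters within distance $2^{k+3}$ of it.
\item All sets $B_h$ and all names can be maintained in $\Ot(1)$ time per edit or move of a fragment.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $k$; the case $k=0$ is clear. Consider a cut that survives round $2k$. If it is not inner, it is adjacent to a phrase longer than $2^k$. Otherwise, both neighbouring cuts are removed. The phrase on each side then contains two consecutive phrases that existed after round $2k-2$, so it is longer than $2^{k-1}$.

(b) Consider a phrase formed in round $2k'\le 2k$. Among the colours of the cuts inside it, neighbours differ and no colour is smaller than both its neighbours. So these colours first increase and then decrease. There are $2w$ colours, hence the phrase has at most $4w$ parts, all of them short. Every other phrase is a letter or a power with a short root.

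(c) The fate of a cut in round $2k-1$ or $2k$ is decided by at most two short phrases on each side, and by whether the next phrase is short. The name of a phrase is determined by its letters and by the earlier rounds within it. So each of these two rounds increases the relevant distance by at most $2^{k+1}$. We start from distance $1$ and reach $1+2\sum_{k'=1}^k2^{k'+1}<2^{k+3}$.

(d) We store each $B_h$ in a balanced tree with relative offsets that supports splits and joins. An update creates $\cO(1)$ places where letters become adjacent that were not adjacent before. We repair the rounds in order. For $h\in\{2k-1,2k\}$, by (c) only cuts within distance $2^{k+3}$ of these places need attention. By (a), $B_{h-1}$ has $\cO(1)$ cuts there, and we recompute their fate. Only the $\cO(1)$ phrases that meet these neighbourhoods need their names recomputed. The name of a power is obtained from its first part and its length. Any other merged phrase has at most $4w$ parts.
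\end{proof}

\subsection{Splits}

Let $\lambda_k=2^{k+5}w$. For $k\ge1$, \emph{class} $k$ consists of the strings with length in $[\lambda_k,2\lambda_k)$. Class $0$ consists of the strings shorter than $2\lambda_0$. There are $\cO(\log n)$ classes, and we build a separate structure for each. From now on we fix a class $k$, write $\lambda=\lambda_k$, and assume that all patterns belong to this class. The answers for different classes are added or concatenated.

We now choose one cut in every pattern $P$. Its pair $(P_L,P_R)$ is the \emph{split} of $P$, and a pair \emph{covers $P$} if it covers this split. We also declare $P$ either \emph{regular} or \emph{periodic}. In class $0$, we choose the cut $0$ and declare $P$ regular.

For $k\ge1$, the \emph{core} of $P$ is what remains after removing $2^{k+3}$ letters from each end. It has more than $4w2^k$ letters. By Lemma~\ref{lem:parse}(c), for every $h\le 2k$, the cuts of $B_h$ in the core are the same in every occurrence of $P$ in every version of $T$.

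\begin{description}
\item[Case 1.] The core contains a cut of $B_{2k}$. We choose the leftmost one, and $P$ is regular.
\end{description}

Otherwise, by Lemma~\ref{lem:parse}(b), the core of every occurrence lies in a power $X^e$ with $p=|X|\le2^k$. Suppose that this power was formed in round $h+1$. Then $h$ is the last round for which the core contains a cut of $B_h$, and these cuts are exactly those that separate the copies of $X$. Hence $X$ and these cuts depend only on $P$. We call the cuts of $P$ that are congruent to them modulo $p$ \emph{aligned}. Extend the core within $P$ as far as possible in both directions, keeping the period $p$.

\begin{description}
\item[Case 2.] The extension is not the whole of $P$. We choose its leftmost end that is not an end of $P$, and $P$ is regular.
\item[Case 3.] The extension is the whole of $P$. We choose the first aligned cut, so $|P_L|<p$. Then $P$ is periodic with root $X$.
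\end{description}

Given an occurrence of $P$ in the current text, all this is computed in $\Ot(1)$ time with searches in the sets $B_h$ and $\lcp$ queries.

\begin{lemma}\label{lem:window}
Given a fragment $W$ of the current text with $|W|\le5\lambda$, we can compute in $\Ot(1)$ time a set $G(W)$ of $\Ot(1)$ pairs and a multiset $H(W)$ of $\Ot(1)$ triples such that the following hold for every past, present or future pattern $P$ of the class.
\begin{enumerate}[label=(\alph*)]
\item $P$ occurs in $W$ if and only if some pair in $G(W)$ covers $P$.
\item If $P$ is regular, then $\occ(P,W)$ is the number of pairs in $G(W)$ that cover $P$.
\item If $P$ is periodic with root $X$, and $p=|X|$, $a=|P_L|$, $b=|P_R|$, then
\[
\occ(P,W)=\sum_{\substack{(X,a',b')\in H(W)\\ b'\ge b}}\Big(\lfloor b'/p\rfloor-\lfloor b/p\rfloor-[\,b'\bmod p<b\bmod p\,]+[\,a\le a'\,]\Big),
\]
where $[\cdot]$ is $1$ if the condition holds and $0$ otherwise.
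\end{enumerate}
Moreover, the occurrences of a given pattern in $W$ can be listed in $\Ot(1+\out)$ time.
\end{lemma}

\begin{proof}
The set $G(W)$ will consist of pairs of cuts of $W$. Every such pair that covers $P$ yields its own occurrence of $P$ in $W$. In class $0$ we take all $\cO(w)$ cuts, and the lemma follows.

Let $k\ge1$. By Lemma~\ref{lem:parse}(a), $W$ meets $\cO(w)$ of the phrases present after round $2k$. For each power $X^e$ among them that shares at least $|X|$ letters with $W$, extend the shared part within $W$ as far as possible, keeping the period $|X|$. We call the result a \emph{stretch} with root $X$. Its \emph{aligned} cuts are those congruent modulo $|X|$ to the first cut of the power. Stretches with the same root, extent and aligned cuts are identified.

We put into $G(W)$ the pairs of the following cuts: the cuts of $B_{2k}$ in $W$, both ends of every stretch, and the first two aligned cuts of every stretch. For every stretch we put $(X,a',b')$ into $H(W)$, where $a'$ and $b'$ are the numbers of its letters before and after its first aligned cut.

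Consider an occurrence of $P$ in $W$. In Case~1, its chosen cut belongs to $B_{2k}$. In Cases~2 and~3, its core lies in a stretch with root $X$, and the extension of the core within $P$ is the intersection of this stretch with the occurrence. In Case~2, the chosen cut is therefore an end of the stretch. This proves (a) and (b) for regular patterns.

In Case~3, the whole occurrence lies in the stretch, with its chosen cut at an aligned cut. Only one stretch with root $X$ has this property, since two maximal fragments of period $p$ that share $p$ letters coincide. Conversely, placing the chosen cut at an aligned cut of a stretch with root $X$ gives an occurrence whenever $P$ fits in the stretch. Number the aligned cuts $t=0,1,\dots$. Then $P$ fits if and only if $a\le a'+tp$ and $b\le b'-tp$. As $a<p$, the first condition holds for all $t\ge1$. So there is no valid $t$ if $b'<b$, and otherwise there are $\lfloor(b'-b)/p\rfloor+[a\le a']$ of them. This gives (c). If any $t$ is valid, then so is $0$ or $1$, which gives (a).

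Finally, we list the occurrences of a regular pattern by testing the pairs in $G(W)$, and those of a periodic pattern by enumerating the valid values of $t$.
\end{proof}

\section{An auxiliary problem}\label{sec:aux}

For a dictionary $\D'$, let $\Phi_{\D'}(L,R)$ be the number of its patterns covered by the pair $(L,R)$. Summing $\Phi_{\D'}$ over several pairs may count a pattern many times. The following problem asks to count it once.

\probbox{\textsc{Covered Patterns}\\
\textbf{Input:} An initially empty multiset $G$ of pairs, and a procedure that evaluates $\Phi_{\D'}$ in $\Ot(1)$ time.\\
\textbf{Updates:} Insert or delete a pair; process a notice that a given pattern has entered or left $\D'$.\\
\textbf{Query:} Count, or list, the patterns of $\D'$ covered by at least one pair in $G$.}

We begin with the planar special case, which adapts the maintenance of maxima from~\cite{OvL} to an implicit point set. A \emph{corner} $(x',y')$ \emph{dominates} a point $(x,y)$ if $x\le x'$ and $y\le y'$.

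\begin{lemma}\label{lem:stair}
Let $S\subseteq[0\dd n]^2$ be accessible through a procedure that counts its points in a given rectangle in $\Ot(1)$ time. We can maintain an initially empty multiset of corners so that inserting a corner, deleting a corner, and processing a notice that a given point has entered or left $S$ take $\Ot(1)$ time. The points of $S$ dominated by some corner can be counted in $\Ot(1)$ time and listed in $\Ot(1+\out)$ time.
\end{lemma}

\begin{proof}
Take a complete binary tree over the $x$-coordinates, and store only the nodes with a corner below them. For a node $z$ with range $I_z$, let $\tp(z)$ be the largest $y$-coordinate of a corner with $x$-coordinate in $I_z$, or $-1$ if there is none. Let $f(z,h)$ be the number of points in $I_z\times(h,n]$ that are dominated by such a corner. A leaf keeps its corners in a search tree. An internal node $z$ with children $z_\ell$ and $z_r$ stores $\tp(z)$ and $s(z)=f(z_\ell,\tp(z_r))$.

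If $\tp(z)\le h$, then $f(z,h)=0$. Otherwise, for a leaf, $f(z,h)=|S\cap(I_z\times(h,\tp(z)])|$. For an internal node,
\[
f(z,h)=\begin{cases}
f(z_\ell,h)&\text{if }\tp(z_r)\le h,\\
f(z_r,h)+|S\cap(I_{z_\ell}\times(h,\tp(z_r)])|+s(z)&\text{otherwise.}
\end{cases}
\]
Indeed, corners in $I_{z_\ell}$ dominate no point in $I_{z_r}$, and corners in $I_{z_r}$ dominate exactly those points in $I_{z_\ell}$ whose $y$-coordinate is at most $\tp(z_r)$. Each case makes one recursive call, so $f$ is evaluated in $\Ot(1)$ time. The required count is $f(\mathrm{root},-1)$.

A corner or point with first coordinate $x$ affects the stored values only at the ancestors of leaf $x$. We recompute them bottom-up.

To list the points counted by $f(z,h)$, we stop if $f(z,h)=0$. Otherwise, at an internal node, we list the rectangle $I_{z_\ell}\times(h,\tp(z_r)]$ and recurse on $(z_r,h)$ and on $(z_\ell,\max(h,\tp(z_r)))$. At a leaf we list a single rectangle. A rectangle is listed by repeated halving, discarding the empty halves. Every call that does not stop at once leads to an output point, and the recursion has depth $\cO(\log n)$.
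\end{proof}

\begin{lemma}\label{lem:cover}
\textsc{Covered Patterns} can be solved with $\Ot(1)$ time per update and per counting query, and with $\Ot(1+\out)$ time per listing query.
\end{lemma}

\begin{proof}
We keep the left components of the pairs in a lexicographic binary search tree, one per node, balanced by partial rebuilding. A second tree holds the right components. Marked nodes keep their strings. We identify a node with its string.

The nodes having a given string $U$ as a prefix are consecutive in the tree order. If there are any, the highest of them is an ancestor of all the others, and we call it the \emph{owner} of $U$. It is found by an ordinary search from the root. Let $\mu(u)$ be the largest $\lcp$ of a node $u$ with a proper ancestor, or $-1$ for the root. Then $u$ owns exactly its prefixes longer than $\mu(u)$.

A \emph{cell} is a pair $(u,v)$ of nodes, one from each tree. The point set of this cell consists of the points $(|P_L|,|P_R|)$ of the patterns $P\in\D'$ such that $u$ owns $P_L$ and $v$ owns $P_R$. Each pattern belongs to at most one cell, and its point in that cell determines it. A pattern that belongs to no cell is not covered by $G$.

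The point sets are not stored. Write $u_x$ for the prefix of $u$ of length $\min(x,|u|)$. For $\mu(u)\le x_1\le x_2$ and $\mu(v)\le y_1\le y_2$, the number of points in $(x_1,x_2]\times(y_1,y_2]$ is
\[
\Phi_{\D'}(u_{x_2},v_{y_2})-\Phi_{\D'}(u_{x_1},v_{y_2})-\Phi_{\D'}(u_{x_2},v_{y_1})+\Phi_{\D'}(u_{x_1},v_{y_1}),
\]
where a term with index $-1$ is zero. Any other rectangle is first clipped to $x>\mu(u)$ and $y>\mu(v)$.

For each $(L,R)\in G$, each ancestor $u$ of the node of $L$, and each ancestor $v$ of the node of $R$, we place the corner $(\lcp(L,u),\lcp(R,v))$ in the cell $(u,v)$. Here a node counts as its own ancestor. This gives $\cO(\log^2n)$ corners per pair.

Let $P$ belong to the cell $(u,v)$. If $(L,R)$ covers $P$, then the nodes of $L$ and $R$ lie in the subtrees of $u$ and $v$. So $(L,R)$ has a corner in this cell, and the corner dominates the point of $P$. Conversely, if this corner exists and dominates the point, then $P_L\preceq u$ and $\lcp(L,u)\ge|P_L|$ give $P_L\preceq L$, and likewise $P_R\preceq R$. Thus the covered patterns correspond one-to-one to the dominated points of all cells.

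We apply Lemma~\ref{lem:stair} to each cell that has a corner. We also maintain the sum of their counts and the set of cells with a non-zero count. This answers both kinds of queries.

Inserting or deleting a pair changes $\cO(\log^2n)$ corners. Adding a leaf or marking a node changes no existing value of $\mu$, so the point sets of existing cells stay the same. To rebuild a subtree, we first remove all corners of the pairs stored in it, which empties every cell involving one of its nodes. We then rebuild it, recompute $\mu$ for its nodes, and put the corners back. Values of $\mu$ outside the subtree do not change. This costs $\Ot(1)$ time per rebuilt node, and hence $\Ot(1)$ amortized time per update. Finally, a notice about a pattern is passed to its only cell, if that cell has a corner.
\end{proof}

\section{Queries on the whole text}\label{sec:whole}

\paragraph{Chunks.}
We partition $T$ into \emph{chunks} of length between $\lambda$ and $3\lambda$. A text shorter than $\lambda$ is a single chunk. The \emph{tail} of a chunk consists of the next $2\lambda$ letters of $T$, or fewer at the end of $T$. The \emph{window} of a chunk is the chunk followed by its tail.

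Every occurrence of a pattern lies in the window of the chunk in which it starts, and in $\cO(1)$ windows altogether. For a chunk with window $W$ and tail $W'$, the number of occurrences of $P$ that start in the chunk is $\occ(P,W)-\occ(P,W')$. With each chunk we store the \emph{items} $G(W)$, $H(W)$, $G(W')$ and $H(W')$.

After an edit or a move, we restore the length bounds by $\cO(1)$ splits and merges of chunks. Only $\cO(1)$ windows change. We treat each affected chunk as removed and inserted anew, and call this a \emph{chunk change}. The items of all other chunks remain valid, because the guarantees of Lemma~\ref{lem:window} concern only the strings $W$ and $P$.

\begin{lemma}\label{lem:index}
With $\Ot(1)$ time per edit and per dictionary update, we can support the following in $\Ot(1+\out)$ time.
\begin{enumerate}[label=(\alph*)]
\item Evaluate $\Phi_\D$, or list the patterns covered by a given pair.
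\item Given $G(W)$ and $H(W)$, compute $\sum_{P\in\D}\occ(P,W)$.
\item Given a pattern $P$ and an interval of chunks, count the occurrences of $P$ that start in these chunks, decide whether $P$ occurs in one of their windows, or list the windows in which it occurs.
\end{enumerate}
If (c) is needed only for the interval of all chunks, then moves are also supported in $\Ot(1)$ time.
\end{lemma}

\begin{proof}
Each term in Lemma~\ref{lem:window}(b) and (c) concerns one pattern and one item. It is a sum of $\cO(1)$ products of a weight of the pattern, a weight of the item, and a box condition. For periodic patterns, the conditions compare $X$, $a$, $b$ and $b\bmod p$ with their counterparts in the triple.

We store the patterns in $\cO(1)$ range trees (Theorem~\ref{thm:range}), one for each weight and type. Summing over the patterns for a fixed item then takes $\cO(1)$ box queries. This gives (a) and (b).

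Symmetrically, we store the items of all windows in range trees, and separately those of all tails. Each item has its chunk as an extra coordinate. Edits preserve the relative order of chunks, and removed chunks stay in that order as placeholders. This gives (c), by Lemma~\ref{lem:window}. A window is listed $\Ot(1)$ times, and we discard the repetitions. If only the interval of all chunks is needed, we drop the extra coordinate, and the order of the chunks no longer matters.
\end{proof}

\paragraph{Groups.}
A \emph{group} is a set of chunks equipped with two components. The first is an instance of \textsc{Covered Patterns} for $\D$ and the pairs of the windows of these chunks. By Lemma~\ref{lem:window}(a), it counts and lists the patterns that occur in at least one of the windows. The second is a counter of all occurrences that start in these chunks.

Adding or removing a chunk takes $\Ot(1)$ time by Lemmas~\ref{lem:cover} and~\ref{lem:index}(b). If the chunks form an interval, then a dictionary update takes $\Ot(1)$ time per group: we pass on the notice and adjust the counter using Lemma~\ref{lem:index}(c).

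\begin{theorem}\label{thm:whole}
All five queries on the whole text can be answered in $\Ot(1+\out)$ time, with $\Ot(1)$ time per edit, per move of a fragment, and per dictionary update.
\end{theorem}

\begin{proof}
We maintain one group, which contains all chunks. It directly answers all queries except $\R$. For $\R$, we list the distinct patterns. For each of them, we list the windows containing it (Lemma~\ref{lem:index}(c)) and its occurrences in these windows (Lemma~\ref{lem:window}). Each occurrence is found $\cO(1)$ times, and we discard the repetitions.
\end{proof}

\section{$\Dec$, $\R$, $\RD$ and $\C$ queries}\label{sec:four}

\begin{theorem}\label{thm:four}
For every $m\in[1\dd n]$, the queries $\Dec(i,j)$, $\R(i,j)$, $\RD(i,j)$ and $\C(i,j)$ can be answered in $\Ot(m+\out)$ time, with $\Ot(1)$ time per edit and $\Ot(n/m)$ time per dictionary update.
\end{theorem}

\paragraph{Blocks.}
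We divide the sequence of chunks into \emph{blocks} of $\Theta(m)$ consecutive chunks. If there are too few chunks, they form one block. Blocks are split and merged like the leaves of a B-tree with slack~\cite{HM}, so there are $\cO(1/m)$ splits and merges per chunk change, in the amortized sense. The number of blocks is
\[
b=\cO\big(1+n/(\lambda m)\big).
\]

Consider a query fragment $F$. A block is \emph{interior} if the windows of all its chunks lie within $F$. The interior blocks are consecutive. Any other chunk that intersects $F$ is \emph{loose}. Only the first and the last $\cO(1)$ chunks that intersect $F$ can have windows sticking out of $F$, so there are $\cO(m)$ loose chunks.

For each loose chunk, we intersect its window and its tail with $F$ and apply Lemma~\ref{lem:window} to the results. We call the trimmed windows \emph{loose windows} and their pairs \emph{loose pairs}. This takes $\Ot(m)$ time. Every occurrence in $F$ starts either in a chunk of an interior block or in a loose chunk. In the latter case it lies in the corresponding loose window.

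\paragraph{Data structure.}
We maintain a binary tree whose leaves are the blocks, balanced by partial rebuilding. Each of its $\cO(b)$ nodes has a group consisting of the chunks below it.

\paragraph{Updates.}
A chunk change affects $\cO(\log n)$ groups. Rebuilding a subtree with $s$ leaves takes $\Ot(sm)$ time. Hence a split or merge of blocks costs $\Ot(m)$ amortized time, and an edit costs $\Ot(1)$. A dictionary update visits all groups, which takes $\Ot(b)\subseteq\Ot(n/m)$ time.

\paragraph{Query.}
The interior blocks form a disjoint union of $\cO(\log n)$ groups. For $\C$, we add the counters of these groups. For each loose chunk, we add the number of occurrences in its trimmed window and subtract the number in its trimmed tail, using Lemma~\ref{lem:index}(b). This also answers $\Dec$.

For $\RD$, we insert the loose pairs into a temporary instance of \textsc{Covered Patterns}. We list the patterns of this instance and of the $\cO(\log n)$ groups. Each pattern is listed $\cO(\log n)$ times, and we discard the repetitions.

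For $\R$, we start from the answer to $\RD$. For each pattern, we find the windows of interior blocks that contain it by Lemma~\ref{lem:index}(c). We find the loose windows that contain it using a temporary range tree over the loose pairs. We then list its occurrences in these windows, as in Theorem~\ref{thm:whole}. This proves Theorem~\ref{thm:four}.

\section{$\CD(i,j)$ queries}\label{sec:cd}

A pattern may occur in several groups, so their counts cannot be added. We keep the blocks of Section~\ref{sec:four} and choose between two methods according to the class.

\begin{theorem}\label{thm:cd}
For every $m\in[1\dd n]$, the queries $\CD(i,j)$ can be answered in $\Ot(m)$ time, with $\Ot(n/m)$ time per edit and per dictionary update.
\end{theorem}

\subsection{Long patterns}

Suppose that $\lambda^2\ge n/m$. Then $b^2=\cO(n/m)$.

\paragraph{Data structure.}
We maintain a group for every interval of blocks.

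\paragraph{Updates.}
A chunk change or a dictionary update is applied to $\cO(b^2)$ groups. A split or merge of blocks creates $\cO(1)$ new block boundaries, and hence $\cO(b)$ new intervals. We build the group of each from its $\cO(bm)$ chunks. This costs $\Ot(b^2m)$ time, which amortizes to $\Ot(b^2)$ per chunk change. So every update takes $\Ot(n/m)$ time.

\paragraph{Query.}
We take the \textsc{Covered Patterns} instance of the group formed by the interior blocks, or an empty instance if there are none. We insert the $\Ot(m)$ loose pairs, read the count, and delete them again. By Lemma~\ref{lem:window}(a), a pattern is counted exactly when it occurs in $F$. The query takes $\Ot(m)$ time.

\subsection{Short patterns}

Suppose that $\lambda^2<n/m$. There may now be too many intervals of blocks. However, a window has only $\cO(\lambda^2)$ substrings, so we can afford to enumerate the patterns affected by an edit.

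\paragraph{Data structure.}
A pattern \emph{appears} in a block if it occurs in the window of one of its chunks. Lemma~\ref{lem:index}(c) tests this in $\Ot(1)$ time. For each pattern $P$, we keep the blocks in which it appears in a search tree. For each such block $\beta$, let $\beta'$ be the next one, or $\infty$ if there is none. We store the point
\[
(P_L,\ P_L\#,\ P_R,\ P_R\#,\ \beta,\ \beta')
\]
in a range tree. As with chunks, removed blocks remain in the order as placeholders. Starting or ceasing to appear in a block changes $\cO(1)$ points.

\paragraph{Updates.}
To insert or remove a pattern, we go through all $b$ blocks, in $\Ot(n/m)$ time. For a chunk change, we list the $\cO(\lambda^2)$ patterns that occur in the old or the new window, using Lemma~\ref{lem:index}(a). For each of them, we test again whether it appears in the affected block. For a split or merge of blocks, we list the patterns of all $\cO(m)$ windows involved, remove the old blocks from their trees, and add the new ones. This takes $\Ot(m\lambda^2)$ time. An edit therefore costs $\Ot(\lambda^2)\subseteq\Ot(n/m)$ amortized time.

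\paragraph{Query.}
Let the interior blocks range from $s$ to $t$, and let $\D_{\mathrm{in}}$ be the set of patterns that appear in one of them. If there are no interior blocks, $\D_{\mathrm{in}}$ is empty. Each pattern in $\D_{\mathrm{in}}$ has exactly one point with $s\le\beta\le t<\beta'$, and the other patterns have none. Hence $|\D_{\mathrm{in}}|$ is obtained by one box query, and so is $\Phi_{\D_{\mathrm{in}}}(L,R)$ for any pair $(L,R)$.

It remains to count the patterns outside $\D_{\mathrm{in}}$ that occur in a loose window. Although we cannot afford to list $\D\setminus\D_{\mathrm{in}}$, we can evaluate
\[
\Phi_{\D\setminus\D_{\mathrm{in}}}=\Phi_\D-\Phi_{\D_{\mathrm{in}}}
\]
in $\Ot(1)$ time, and this is all that Lemma~\ref{lem:cover} requires. We create an instance of \textsc{Covered Patterns} for this dictionary, insert the loose pairs, and add its count to $|\D_{\mathrm{in}}|$. This takes $\Ot(m)$ time and completes the proof of Theorem~\ref{thm:cd}.

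\subsection{A lower bound for a fixed dictionary}

In the OMv problem, an $r\times r$ Boolean matrix is followed by $r$ vectors. The product of the matrix with each vector must be output before the next vector arrives.

\begin{conjecture}[OMv conjecture~\cite{HKNS}]
There is no $\epsilon>0$ for which OMv can be solved in $\cO(r^{3-\epsilon})$ total time with error probability at most $1/3$.
\end{conjecture}

The reduction in~\cite{IDM} stores the matrix in the text and the vector in the dictionary. We store the matrix in the dictionary instead. One substitution then switches a whole column on or off, and the two ends of the queried fragment select the row.

\begin{theorem}\label{thm:lb}
Let $\alpha,\beta\ge0$ be constants with $\alpha+\beta<1$. Suppose that a text of length $n$ and a fixed dictionary of at most $n$ of its fragments can be preprocessed in polynomial time so that substitutions take $\cO(n^\alpha)$ amortized time and $\CD$ queries take $\cO(n^\beta)$ amortized time. Then the OMv conjecture is false.
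\end{theorem}

\begin{proof}
First consider a $0/1$ matrix $M$ with rows indexed by $(x,y)\in[1\dd p]^2$ and columns indexed by $c\in[1\dd q]$. We use the letters $\mathtt a,\mathtt b,\$$ and $\mathtt g_1,\dots,\mathtt g_q$, and the dictionary
\[
\D=\{\mathtt a^x\mathtt g_c\mathtt b^y : M[(x,y),c]=1\}.
\]
For a vector $v\in\{0,1\}^q$, let $z_c=\$$ if $v_c=1$, and $z_c=\mathtt g_c$ otherwise. For $s,t\in[0\dd p]$, define the concatenations
\[
X_s=\prod_{c=1}^q\mathtt a^s\mathtt g_c\mathtt b^p\$,\qquad
Z=\prod_{c=1}^q\mathtt a^pz_c\mathtt b^p\$,\qquad
Y_t=\prod_{c=1}^q\mathtt a^p\mathtt g_c\mathtt b^t\$.
\]
The text is $T=X_p\cdots X_1X_0\,Z\,Y_0Y_1\cdots Y_p$. Its length is $n=\Theta(p^2q)$, we have $|\D|\le p^2q\le n$, and every pattern is a fragment of $X_p$. Replacing $v$ by another vector takes at most $q$ substitutions.

Consider the fragment $X_s\cdots X_0\,Z\,Y_0\cdots Y_t$. The pattern $\mathtt a^x\mathtt g_c\mathtt b^y$ occurs in its first part if and only if $x\le s$, in $Z$ if and only if $v_c=0$, and in its last part if and only if $y\le t$. So the number of patterns that do \emph{not} occur in the fragment is
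\[
A(s,t)=\sum_{x>s}\ \sum_{y>t}\ (Mv)_{(x,y)},
\]
where $Mv$ is computed over the integers. One $\CD$ query gives $A(s,t)$, and
\[
(Mv)_{(x,y)}=A(x-1,y-1)-A(x,y-1)-A(x-1,y)+A(x,y).
\]
We thus obtain $Mv$ with at most $q$ substitutions and $(p+1)^2$ queries.

Let $\epsilon=1-\alpha-\beta$. For a parameter $\sigma$, choose $p^2=\Theta(\sigma^{\alpha+\epsilon/2})$ and $q=\Theta(\sigma^{\beta+\epsilon/2})$. Then $n=\Theta(\sigma)$, and each vector costs $\cO(qn^\alpha+p^2n^\beta)=\cO(\sigma^{1-\epsilon/2})$ amortized time.

Let the preprocessing time be $\cO(n^\kappa)$, where $\kappa\ge2$. Given an $r\times r$ matrix, set $\sigma=r^{1/\kappa}$ and cut the matrix into $\cO(r^2/\sigma)$ tiles of shape $p^2\times q$, padding with zeros. Preprocessing all tiles takes $\cO(r^3/\sigma)$ time. Multiplying every tile by the relevant part of each of the $r$ vectors, and adding up the results, takes $\cO(r^3/\sigma^{\epsilon/2})$ time. The total is $\cO(r^{3-\epsilon/(2\kappa)})$.
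\end{proof}

\section{Final Remarks}

Our bounds are amortized, and we have not optimized the logarithmic factors or the space. In particular, the structure for $\CD$ on fragments is not of near-linear size. It is open whether its trade-off can be achieved in near-linear space, and whether moves of fragments can be supported at the same cost as edits when arbitrary fragments are queried.

For fragments we match, but do not improve, the trade-off known for a fixed text, and its optimality is only conditional. The best unconditional lower bound that we know of is polylogarithmic~\cite{Ko}. Alman and Vassilevska Williams~\cite{AW} recently refuted some hinted variants of the OMv conjecture, but their result does not affect the version used here. Since the proof of Theorem~\ref{thm:lb} recovers $Mv$ over the integers, a polynomially better trade-off for $\CD$ would speed up online multiplication of $0/1$ matrices over the integers as well.

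\end{document}
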